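\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{Free Lie algebras of Feynman graphs\\ and the cocycles of Dyson-Schwinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. We prove that the Connes-Kreimer Lie algebras of Feynman graphs of massless $\varphi^3$, $\varphi^4$ and QED are free. Hence their renormalization Hopf algebras are shuffle algebras, and the insertion operators of their Dyson-Schwinger equations extend to Hochschild $1$-cocycles. Among the theories with self-conjugate cubic and quartic vertices, exactly six have this property. The Hopf algebra of QED is isomorphic to a Hopf algebra of decorated rooted trees, by a graded isomorphism which identifies the two Dyson-Schwinger systems. In QCD the vertex insertion operators do not all extend to cocycles, even modulo the Slavnov-Taylor identities. As an application, the cosmic Galois group of Connes and Marcolli is faithfully represented in $\varphi^3$ and in $\varphi^4$.

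\tableofcontents

\section*{Introduction}

The Dyson-Schwinger equations of a Quantum Field Theory can be written before any integral is computed, in the Connes-Kreimer Hopf algebra $\h$ of its Feynman graphs \cite{CK2}. Take QED, and let $x_1$, $x_2$, $x_3$ be the sums of all vertex graphs, photon self-energies and electron self-energies. Then:
\begin{equation}\label{QED}
\left\{\begin{array}{rcl}
x_1&=&\displaystyle\sum_{k\geq 1}B_{(1,k)}\big((1+x_1)Q^k\big),\\[4mm]
x_2&=&B_2\big((1-x_2)Q\big),\\[2mm]
x_3&=&B_3\big((1-x_3)Q\big),
\end{array}\right.\qquad Q=\frac{(1+x_1)^2}{(1-x_2)(1-x_3)^2},
\end{equation}
where the $B_j$ insert their argument into primitive graphs. The algebraic theory of such systems rests on the $1$-cocycle equation:
\begin{equation}\label{cocycle}
\Delta\circ L(x)=L(x)\otimes 1+(Id\otimes L)\circ\Delta(x).
\end{equation}
If the $B_j$ are endomorphisms of $\h$ satisfying (\ref{cocycle}), the universal property of \cite{CK1} replaces graphs by decorated rooted trees. This is the setting of \cite{BK,OHY}. It is also the starting point of Foissy's classification of the systems which generate a Hopf subalgebra \cite{Foissy2}, where (\ref{cocycle}) is taken to hold on a suitable quotient of $\h$.

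For Feynman graphs, however, (\ref{cocycle}) is known only when $x$ is a component of one of the arguments occurring in the system, and in a gauge theory only modulo the Slavnov-Taylor identities \cite{Kreimer2,Suijlekom,Yeats}; see also \cite{Foissy3}. Literal insertion cannot satisfy it for all $x$. Indeed, a homogeneous cocycle with $L(1)\neq 0$ is injective, whereas a product of many vertex graphs does not fit into a given graph. So one has to ask if the cocycles exist at all. This is a question about the structure of $\h$: all partially defined cocycles extend if, and only if, $\h$ is cofree, that is to say if the Lie algebra $\g$ of Feynman graphs is free (proposition \ref{cofree}).

For rooted trees, freeness is a theorem of Foissy \cite{Foissy1}; see also Chapoton \cite{Chapoton}. For graphs, Kreimer's resolution of overlapping divergences \cite{Kreimer1} places $\h$ inside a Hopf algebra of decorated trees, but this only shows that $\g$ is a quotient of a free Lie algebra. To our knowledge, the structure of $\g$ had not been determined for any of the usual theories. There are two difficulties: subdivergences overlap, and a vertex accepts a single insertion. The second one alone prevents freeness as a pre-Lie algebra \cite{BDM}. We obtain the following results.

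\begin{enumerate}
\item \emph{The Lie algebras of $\varphi^3$, $\varphi^4$ and QED are free.} More precisely, a theory with self-conjugate vertices of valence $3$ or $4$ has a free Lie algebra if, and only if, it has a single vertex type, which is one of:
\begin{equation}\label{list}
A^3,\qquad A^2B,\qquad ABC,\qquad \overline{\psi}\psi A,\qquad A^4,\qquad A^3B.
\end{equation}
Here $A,B,C$ are distinct real fields and $\psi$ is a complex field (theorem \ref{classification}).
\item \emph{The Hopf algebra of QED is a Hopf algebra of decorated rooted trees.} The isomorphism is graded and sends the solution of (\ref{QED}) in trees to the Green functions (theorem \ref{trees}). So no quotient is needed, and the classification of \cite{Foissy2} holds in Feynman graphs, in both directions.
\item \emph{With two or more interactions, the cocycles do not exist}: no cocycle sends $1$ to a nonzero combination of vertex graphs. In QCD, an obstruction remains modulo the Slavnov-Taylor identities, or any other polynomial identities between Green functions (theorem \ref{nogo}).
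\item The cosmic Galois group of \cite{CM} embeds in the groups of characters of $\varphi^3$ and of $\varphi^4$ (corollary \ref{cosmic}).
\end{enumerate}

The first section fixes the conventions, which are those of massless theories. In the second section, we cut a graph along the subdivergences which overlap nothing, following a classical idea of graph decomposition \cite{CE}. This filters the Chevalley-Eilenberg complex of $\g$ by complexes of forests. The third section proves that their cohomology is concentrated in degree $1$. The argument is modelled on the shellings of chessboard complexes \cite{Ziegler} and of complexes of directed trees \cite{Kozlov}. It uses that every vertex graph has two vertices carrying external legs; with one available vertex per graph, one would meet the cycle-free chessboard complexes of \cite{VZ}, for which the statement fails. The obstructions are given in the fourth section, and the applications in the last one.\\

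{\bf Notations.} The base field $K$ has characteristic zero. The component of degree $n$ of a series $x$ is denoted by $x(n)$. If $D$ is a set graded by positive integers, $\h_{CK}^D$ is the Hopf algebra of rooted trees decorated by $D$, and $B_d$, $d\in D$, are its grafting operators. They satisfy (\ref{cocycle}).

\section{Recalls}

\subsection{Hopf algebras of Feynman graphs}

A \emph{theory} $\T$ is given by a finite set of half-edge types, with an involution $a\mapsto\overline{a}$, and a nonempty finite set of \emph{vertex types}, which are multisets of at least three half-edge types. We assume that every half-edge type occurs in a vertex type, and that the conjugate $\overline{u}$ of a vertex type $u$ is a vertex type. The orbits $\{u,\overline{u}\}$ are the \emph{interactions}. The \emph{edge types} are the multisets $\{a,\overline{a}\}$.

A graph of $\T$ is made of finitely many vertices of these types, some half-edges being paired into edges, with conjugate types. The unpaired half-edges are the \emph{legs}. They are not labelled, and the multiset of their types is the \emph{residue}. A \emph{tadpole} at a vertex $v$ is either an edge from $v$ to itself, or a nonempty set of other vertices which carries no leg and is joined to the rest of the graph only at $v$. A graph is \emph{divergent} if it is connected, has at least one loop, has no bridge and no tadpole, and if its residue is a vertex type or an edge type. It is then called a \emph{vertex graph} or a \emph{self-energy}, and it has at least two vertices.

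If $Z$ is a set of vertices of $\Gamma$, then $\Gamma[Z]$ is the induced graph, which keeps all the half-edges at $Z$. Its legs are called the legs of $Z$. The graph $\Gamma/Z$ is obtained by contracting $\Gamma[Z]$ to a vertex, which is erased if it is bivalent. Let $\Gamma$ be divergent. Its \emph{proper subdivergences} are the sets $Z$ such that $\Gamma[Z]$ and $\Gamma/Z$ are divergent. The set of all vertices is also a subdivergence.

The Hopf algebra $\h_\T$ is the polynomial algebra on the isoclasses of divergent graphs, graded by the number of loops, with:
$$\Delta(\Gamma)=\Gamma\otimes 1+\sum \Gamma[Z_1]\ldots\Gamma[Z_k]\otimes\Gamma/Z_1/\ldots/Z_k.$$
The sum runs over the sets of $k\geq 0$ disjoint proper subdivergences. This is the Hopf algebra of \cite{CK2} in its usual massless form: there are no bivalent vertices, and the graphs with tadpoles, which do not occur in cubic theories, are set to zero.

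A \emph{place} of a graph is a vertex or an edge. A divergent graph $\gamma$ can be inserted at any place whose type is the residue of $\gamma$, once a \emph{gluing} of its legs, compatible with the types, is chosen. Inserting a divergent graph into a divergent graph gives a divergent graph. Put $\langle\Gamma,\Gamma'\rangle=|\Aut\Gamma|\,\delta_{\Gamma,\Gamma'}$. The graded dual of $\h_\T$ is the enveloping algebra of the Lie algebra $\g_\T$ spanned by the divergent graphs. Its bracket is the antisymmetrization of the pre-Lie product:
$$\gamma\circ\Gamma=\sum_{\text{places of $\Gamma$, gluings}}\text{insertion of $\gamma$ into $\Gamma$}.$$

\subsection{Cocycles and cofreeness}

Let $\h$ be a graded, connected, commutative Hopf algebra with finite-dimensional components. Let $P$ be its space of primitive elements and $\U(\g)$ its graded dual. Recall that $\g$ is free if, and only if, $H^2(\g,K)=0$, and that subalgebras of free Lie algebras are free (Shirshov-Witt, see \cite{Reutenauer}). If $M\subseteq\h$ is a graded subspace with $\Delta(M)\subseteq\h\otimes M$, a \emph{cocycle on $M$} is a linear map $L:M\longrightarrow\h$ satisfying (\ref{cocycle}). The next two statements are standard in substance; compare \cite{Foissy1}.

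\begin{prop}\label{cofree}
The following conditions are equivalent. If they hold, we say that $\h$ is \emph{cofree}.
\begin{enumerate}
\item $\g$ is a free Lie algebra.
\item $\h$ is isomorphic to the shuffle algebra $T(P)$, as a graded Hopf algebra.
\item Every homogeneous cocycle on a subspace $M$ as above extends to a homogeneous cocycle on $\h$.
\item Every homogeneous $p\in P$ is $L(1)$ for a cocycle $L$ on $\h$.
\end{enumerate}
\end{prop}

\begin{proof} $1\Longrightarrow 2$ by duality, and $3\Longrightarrow 4$ by taking $M=K$.

$2\Longrightarrow 3$. Let $\pi:T(P)\longrightarrow P$ be the projection. For any linear map $\lambda:M\longrightarrow P$, the concatenation $L(x)=\sum x'\cdot\lambda(x'')$, where $\Delta(x)=\sum x'\otimes x''$, is a cocycle with $\pi\circ L=\lambda$. It is the only one: if $\pi\circ L=0$, then by induction on the degree $L(x)$ is primitive, hence zero. So it is enough to extend $\pi\circ L$ linearly.

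$4\Longrightarrow 1$. The homogeneous components of a cocycle are cocycles. Choose a homogeneous $L_p$ with $L_p(1)=p$ for each $p$ in a homogeneous basis of $P$. Then $p_1\ldots p_n\mapsto L_{p_n}\circ\ldots\circ L_{p_1}(1)$ is a graded coalgebra morphism $T(P)\longrightarrow\h$. A graded projection of $\h$ on $P$ induces one in the other direction. Both are injective on primitive elements, so are injective, so are bijective. Hence $\U(\g)$ is a free associative algebra and $H^2(\g,K)=0$. \end{proof}

\begin{lemma}\label{extension}
Let $\h$, $\h'$ be cofree, with the same Hilbert series. Any graded isomorphism between graded Hopf subalgebras of $\h$ and $\h'$ extends to a graded isomorphism from $\h$ to $\h'$.
\end{lemma}

\begin{proof} Dually, we have graded surjections of two free Lie algebras $\g$, $\g'$ on the same Lie algebra $\mathfrak{a}$. Lift to $\g$ a minimal homogeneous generating family of $\mathfrak{a}$. The lifts are independent modulo $[\g,\g]$, so can be completed into a homogeneous free generating family. Subtracting Lie polynomials in the lifts, we put the added generators in the kernel. Do the same in $\g'$. By the hypothesis on the Hilbert series, the numbers of added generators agree in each degree. Matching the generators gives an isomorphism over $\mathfrak{a}$. \end{proof}

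\section{Overlapping divergences}\label{s2}

In this section and the next one, $\T$ is one of the six theories (\ref{list}). So it has a single vertex type, of valence $m=3$ or $4$, and if $m=4$ three of its half-edges have the same type. If $m=4$, every set of vertices has an even number of legs.

\subsection{Clusters}

\begin{defi}
A \emph{cluster} of a divergent graph $\Gamma$ is a subdivergence of the $\varphi^m$ graph obtained from $\Gamma$ by forgetting the types. Two clusters \emph{overlap} if they meet and neither contains the other. A subdivergence of $\Gamma$ is \emph{strong} if it overlaps no cluster.
\end{defi}

Every subdivergence is a cluster. Any set $S$ with two legs, such that $\Gamma[S]$ is connected and has no bridge, is a cluster. If this $S$ is proper, it carries no leg of $\Gamma$, since its other leg would be a bridge.

We shall use the two facts behind the coassociativity of $\Delta$. Let $Z$ be a proper cluster.
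\begin{itemize}
\item The clusters of $\Gamma$ contained in $Z$ are the clusters of $\Gamma[Z]$.
\item Contraction is a bijection from the clusters of $\Gamma$ which strictly contain $Z$ or are disjoint from it, to the clusters of $\Gamma/Z$.
\end{itemize}
These bijections and their inverses preserve residues, inclusions and disjointness.

\begin{lemma}\label{overlap}
Let $Z$, $Y$ be overlapping clusters of $\Gamma$. Put $A=Z\cap Y$, $B=Z\setminus Y$, $C=Y\setminus Z$. Then $Z$ and $Y$ have $m$ legs, no leg of $Z\cup Y$ is carried by $A$, and one of the following holds.
\begin{enumerate}
\item[(a)] There is a cluster $S\supseteq Z\cup Y$ with two legs, one at $B$ and one at $C$. If $m=3$, then $S=Z\cup Y$.
\item[(b)] $m=4$, and $Z\cup Y$ is a cluster with two legs at $B$ and two at $C$. There are two edges between $A$ and $B$, two between $A$ and $C$, and none between $B$ and $C$.
\end{enumerate}
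\end{lemma}

\begin{proof} Let $e_{AB},e_{AC},e_{BC}$ be the numbers of edges between these sets, and $l_A,l_B,l_C$ the numbers of legs of $Z\cup Y$ which they carry. As $\Gamma[Z]$ and $\Gamma[Y]$ have no bridge, $e_{AB},e_{AC}\geq 2$. If $l_C=0$, then either $C$ is a tadpole of $\Gamma/Z$, or $Z$ has two legs and $Z\cup Y$ has none. Both are impossible, so $l_C\geq 1$, and similarly $l_B\geq 1$. The numbers of legs of $Z$ and $Y$ are:
$$e_{AC}+l_B+l_A+e_{BC}\geq 3,\qquad e_{AB}+l_C+l_A+e_{BC}\geq 3.$$
So both are equal to $m$. If $m=3$, this gives $l_A=0$ and $l_B=l_C=1$, hence (a). If $m=4$, adding them gives:
$$l_A+l_B+l_C=8-e_{AB}-e_{AC}-l_A-2e_{BC}\leq 4.$$
If this even number is $2$, then $l_A=0$ and (a) holds with $S=Z\cup Y$. If it is $4$, then $l_A=0$ and all the numbers are as in (b). Suppose then that $Z\cup Y$ is not a cluster. There is a nonempty set $R$ of other vertices, carrying no leg of $\Gamma$ and joined only to $Z\cup Y$, necessarily by two edges. These do not both end in $B$, as $\Gamma/Z$ has no tadpole, nor both in $C$. So (a) holds with $S=Z\cup Y\cup R$; a bridge of $\Gamma[S]$ would be a bridge of $\Gamma$. \end{proof}

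In particular, all self-energy subdivergences are strong.

\begin{lemma}\label{end}
Let $S$ be a cluster with two legs, and $y$ a vertex carrying one of them. Any cluster $W$ with $y\in W\subsetneq S$ overlaps a cluster.
\end{lemma}

\begin{proof} We can assume that $\Gamma=\Gamma[S]$. As there is no tadpole at $y$, the other leg is at a vertex $y'\neq y$, and $R=S\setminus\{y\}$ is connected. A bridge of $\Gamma[R]$ cuts off a set not containing $y'$, joined to $y$ by $j$ edges. As $\Gamma$ has no bridge, $0<j<m-1$; if $m=4$, then $j$ is odd. So $j=1$.

Let $Y$ be the $2$-edge-connected component of $y'$ in $\Gamma[R]$. Then $R\setminus Y$ is a disjoint union of connected sets with two legs, each joined by one edge to $y$ and by one edge to $Y$. So $Y$ has $m$ legs and $\Gamma/Y$ has no tadpole. The graph $\Gamma[W]$ contains a cycle through $y$, and this cycle meets $Y$. Moreover $y'\notin W$, for otherwise $S\setminus W$ would be a tadpole of $\Gamma/W$. So $Y$ has at least two vertices, is a cluster, and overlaps $W$. \end{proof}

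\subsection{Atoms and assemblies}

Let $\nu(\Gamma)\geq 1$ be the number of strong subdivergences of $\Gamma$. We call $\Gamma$ an \emph{atom} if $\nu(\Gamma)=1$.

\begin{lemma}\label{nu}
For any proper subdivergence $Z$, $\nu(\Gamma)\leq\nu(\Gamma[Z])+\nu(\Gamma/Z)$, with equality if, and only if, $Z$ is strong. In this case, the strong subdivergences of $\Gamma$ correspond bijectively to those of $\Gamma[Z]$ and of $\Gamma/Z$.
\end{lemma}

\begin{proof} A strong subdivergence of $\Gamma$ does not overlap $Z$, so gives a subdivergence of $\Gamma[Z]$ or of $\Gamma/Z$. The latter is strong, as overlaps lift to $\Gamma$. This map is injective. If $Z$ is not strong, it misses the whole of $\Gamma[Z]$. If $Z$ is strong, every cluster of $\Gamma$ comes from $\Gamma[Z]$ or from $\Gamma/Z$, and two overlapping clusters come from the same one of these graphs. So the map is surjective. \end{proof}

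\begin{defi}
Let $V$ be a finite family of disjoint atoms. An \emph{assembly} $F$ of $V$ attaches some of the atoms to places of other atoms, with chosen gluings, in such a way that:
\begin{itemize}
\item each vertex receives at most one atom;
\item the atoms attached to an edge are totally ordered along this edge;
\item the attachments form a rooted forest on $V$, whose roots are the unattached atoms.
\end{itemize}
Performing all the insertions gives a divergent graph for each root; these are the \emph{components} of $F$. Each $v\in V$ forms with its descendants a subdivergence $Z_v$ of a component. The assembly is \emph{admissible} if all the $Z_v$ are strong.
\end{defi}

Let $F$ be admissible. By lemma \ref{nu}, the assembly $F-v$ obtained by detaching an atom $v$ is admissible. By induction, the $Z_v$ are all the strong subdivergences of the components. Conversely, the strong subdivergences of a divergent graph are nested or disjoint, and contracting in each of them the maximal smaller ones gives an atom. Hence a finite family of divergent graphs is the same thing as a pair $(V,F)$ with $F$ admissible, and this identification is compatible with isomorphisms.

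A vertex of an atom $w$ is \emph{outer} if $w$ is a vertex graph and this vertex carries a leg of $w$. A vertex carries at most $m-2$ legs, so \emph{each vertex atom has at least two outer vertices}.

\begin{prop}\label{attach}
Let $F$ be an admissible assembly, $z$ one of its components, and $\sigma$ a place of another component, whose type is the residue of $z$.
\begin{enumerate}
\item If $\sigma$ is an edge, inserting $z$ at $\sigma$ gives an admissible assembly, for any gluing.
\item If $\sigma$ is an outer vertex of an atom $w$, the same holds for a gluing which depends only on $z$, $w$ and $\sigma$, and not on the rest of $F$.
\end{enumerate}
\end{prop}

\begin{proof} Let $\Gamma$ be the component containing $\sigma$, $\Gamma'$ the result of the insertion, and $Z$ the copy of $z$, so that $\Gamma'/Z=\Gamma$. By lemma \ref{nu}, it is enough to prove that $Z$ is strong. The first point follows from lemma \ref{overlap}.

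For the second point, we first choose the gluing. If $m=3$, it is arbitrary. Let $m=4$. Four half-edges can be split into two pairs in three ways, which we call pairings.

Call a pairing of the legs of $z$ \emph{special} if its two pairs are separated by a cut of two edges. There is at most one. Indeed, two such cuts for different pairings would divide $z$ into four parts, each with one leg of $z$. Each part would be joined to the others by an odd number of edges, so by at least three. This needs six edges, while the two cuts have at most four.

Call a pairing at $\sigma$ \emph{special} if one of its pairs is the set of legs at $\sigma$ of a cluster of $w$ containing $\sigma$. There is at most one. Indeed, this pair contains a given leg $\ell$ of $w$ at $\sigma$. Two clusters giving different pairs $\{\ell,a\}$, $\{\ell,b\}$ overlap, as the other end of $b$ is only in the first, and the other end of $a$ only in the second. But $\ell$ is a leg of their union carried by their intersection, which contradicts lemma \ref{overlap}.

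Three half-edges at $\sigma$ have the same type, and their permutations act transitively on the pairings. So we can choose a gluing which does not match two special pairings.

Assume now that $Z$ overlaps a cluster $Y$ of $\Gamma'$. Let $W=Z_w$, a strong subdivergence of $\Gamma$ with $m$ legs, one of which is at $\sigma$.

In case (a) of lemma \ref{overlap}, $S/Z$ is a cluster of $\Gamma$ with two legs, one of which is at $\sigma$. It meets $W$, so strictly contains it or is strictly contained in it. The first possibility contradicts lemma \ref{end}. The second is impossible, since a proper cluster of $\Gamma[W]$ with two legs carries no leg of $W$.

In case (b), the cut between $A$ and $B$ defines a special pairing of $z$. The cluster $S=(Z\cup Y)/Z$ of $\Gamma$ has exactly two legs at $\sigma$, namely those glued to the legs of $z$ at $B$. The smaller of the nested clusters $S$ and $W$ has the same legs at $\sigma$, as a vertex carries at most two legs. The strong subdivergences strictly contained in $W$ do not overlap it and do not contain $\sigma$. Contracting them gives a cluster of $w$ with these two legs at $\sigma$. So the gluing matches two special pairings, a contradiction. \end{proof}

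\section{Freeness}

\subsection{The complex of assemblies}

The cohomology of $\g_\T$ is computed, in each loop order, by the exterior algebra on the divergent graphs, with the odd derivation given by:
$$d\Gamma=\sum_{Z\text{ proper subdivergence}}\Gamma[Z]\wedge\Gamma/Z.$$
Give $\Gamma_1\wedge\ldots\wedge\Gamma_k$ the weight $\nu(\Gamma_1)+\ldots+\nu(\Gamma_k)$. By lemma \ref{nu}, $d$ does not lower the weight. This gives a filtration, finite in each loop order, and only the strong $Z$ remain in the associated graded complex.

For a nonempty family $V$ of atoms, let $\C(V)$ be spanned by the $F\otimes\omega$, where $F$ is an admissible assembly and $\omega$ is the exterior product of its roots. The degree is the number of roots, and:
$$d(F\otimes\omega)=\sum_{v\text{ attached}}(F-v)\otimes(v\wedge\omega).$$
By the identification of section \ref{s2}, the associated graded complex is, in positive degrees:
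\begin{equation}\label{graded}
\bigoplus_{\text{isoclasses of }V}\C(V)_{\Aut(V)}.
\end{equation}
Here $\Aut(V)$ is the finite group of automorphisms of the disjoint union of the atoms, and taking coinvariants is exact.

Let us call a complex \emph{good} if its cohomology vanishes in degrees $\geq 2$. A complex with a finite filtration is good as soon as its graded pieces are. We shall filter $\C(V)$ by fixing some attachments and forbidding others.

\begin{defi}
A \emph{state} $(E,N)$ is an admissible assembly $E$ of $V$, with a set $N$ of places of its components. These places are \emph{closed}, and the others are \emph{open}. The complex $\C(E,N)$ is spanned by the admissible assemblies obtained from $E$ by attaching some of its components at open places. Its differential is defined as above, but only undoes these new attachments.
\end{defi}

Places are here those of the components of $E$: an edge of an atom which has received $k$ atoms is divided into $k+1$ places, its \emph{segments}. When we enlarge $E$, the segments of an edge keep its status, open or closed, unless otherwise stated. If $E$ has no attachment, then $\C(E,\emptyset)=\C(V)$.

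A component is \emph{full} if it has open edges of all types. Its \emph{capacity} is the number of its open vertices which are outer vertices of atoms.

\begin{defi}
A state is \emph{regular} if:
\begin{enumerate}
\item[(R1)] either all components are vertex graphs; or at least one component is full and all the vertex components are full;
\item[(R2)] the vertex components can be ordered so that their capacities are at least $0,1,2,2,2,\ldots$
\end{enumerate}
\end{defi}

Note that (R2) is preserved when vertex components are removed from the list.

\subsection{The vanishing theorem}

\begin{prop}\label{regular}
If $(E,N)$ is regular, then $\C(E,N)$ is good.
\end{prop}

\begin{proof} By induction on the number $k$ of components. If $k=1$, the complex is $K$, in degree $1$. Let $k\geq 2$.

We shall twice use the following operation, called \emph{closing} a component $z$. Let $N_z$ be the union of $N$ and of all places of $z$. Filter $\C(E,N)$ by the number of components attached directly to $z$. The graded pieces are sums of complexes $\C(E',N_z)$, where $E'$ is obtained from $E$ by attaching some components to open places of $z$. All these states have fewer than $k$ components, except $(E,N_z)$.\\

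\emph{First case: some component is a self-energy.} By (R1), we can choose a self-energy component $z$ and a full component $r\neq z$. Close $z$. The states $(E',N_z)$ are regular: the component containing $r$ is full, and the remaining vertex components are unchanged. So by induction we only have to treat $\C(E,N_z)$.

Orient all edges arbitrarily. Choose an open edge $\sigma$ of $r$ whose type is the residue of $z$, and a gluing. Let $\C_0$ be spanned by the assemblies where $z$ is either unattached, or attached to $\sigma$ with this gluing and in first position. It is a subcomplex. Nothing can be attached to $z$, so attaching $z$ never creates a cycle. By proposition \ref{attach}, detaching $z$ is a bijection from the assemblies of the second kind to those of the first kind. So $\C_0$ is the cone of an isomorphism, and is acyclic.

In the quotient by $\C_0$, the component $z$ is attached and is never detached. Filter it by the number of components which precede $z$ on its edge. The graded pieces are sums of complexes $\C(E',N')$, where $E'$ is obtained by attaching $z$ and its predecessors, and $N'$ by closing in addition the segments before $z$. The segment after $z$ remains open. So no component other than $z$ loses a type of open edge or an open vertex, and these states are regular. They have fewer than $k$ components, so the quotient is good.\\

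\emph{Second case: all components are vertex graphs.} This remains true in all the states below, so only (R2) matters. Order the components $z_1,\ldots,z_k$ as in (R2), and close $z=z_1$. The states $(E',N_z)$ are regular, with the component containing $z$ in first position. So again we only have to treat $\C(E,N_z)$.

Choose an open outer vertex $\sigma$ in $z_2$, and the gluing of $z$ at $\sigma$ given by proposition \ref{attach}. Let $\C_1$ be the subcomplex where no component other than $z$ is attached at $\sigma$. Let $\C_0\subseteq\C_1$ be the subcomplex where $z$ is either unattached, or attached at $\sigma$ with the chosen gluing. As before, $\C_0$ is acyclic.

The quotient $\C(E,N_z)/\C_1$ is a sum of complexes $\C(E',N_z)$, where $E'$ is obtained by attaching one of $z_3,\ldots,z_k$ at $\sigma$. The enlarged $z_2$ has capacity at least $2$, so these states are regular.

The quotient $\C_1/\C_0$ is a sum of complexes $\C(E',N')$, where $E'$ is obtained by attaching $z$ at a vertex $\tau$, and $N'$ by closing in addition $\sigma$ if $\tau\neq\sigma$. The components $z_2,\ldots,z_k$ have lost only the open vertices $\sigma$ and $\tau$. Put $z_2$ in first position and, if it is another one, the component containing $\tau$ in second position. Then (R2) holds.

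All these states have $k-1$ components, so $\C(E,N_z)$ is good. \end{proof}

{\bf Remark.} Suppose that all components are self-energies and that one of them, $r$, is full. Then the subcomplex of $\C(E,N)$ where $r$ is unattached is also good. Indeed, run the first case with this $r$. It is never closed, the component containing it stays full and unattached, and the only change is that the pieces where $r$ is attached are absent.

\begin{theo}\label{free}
If $\T$ is one of the theories (\ref{list}), then $H^k(\g_\T,K)=0$ for all $k\geq 2$. So $\g_\T$ is a free Lie algebra.
\end{theo}

\begin{proof} We prove that each term of (\ref{graded}) is good. Let us first find the atoms which are not full. Suppose that $\mu\geq 1$ half-edges of the vertex type belong to the edge type $e$, and consider a divergent graph with $n\geq 2$ vertices. It has $\mu n$ such half-edges. If it is a vertex graph, $\mu$ of them are legs. If it is a self-energy, $0$ or $2$ of them are legs. So it has an edge of type $e$, unless $\mu=1$, $n=2$ and the residue is $e$. This determines a unique graph $b_e$, which has edges of all the other types.

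If $V$ contains a full atom, the initial state is regular, as all vertex atoms are full and have capacity at least $2$. So $\C(V)$ is good.

If $V$ consists of $n$ copies of the same $b_e$, no attachment is possible and $\C(V)=K$, in degree $n$. If $n\geq 2$, exchanging two copies acts by $-1$, so the coinvariants vanish.

In the remaining case, which only occurs for $ABC$, all atoms are of the form $b_e$, and there are two of them, $z$ and $r$, with different residues. Choose an edge $\sigma$ of $r$ whose type is the residue of $z$. Define $\C_0\subseteq\C(V)$ as in the first case of proposition \ref{regular}, but without closing $z$, and filter the quotient in the same way. In each state obtained, the edges of $z$ and the segment after $z$ are open, so the component containing $z$ is full. By proposition \ref{regular}, $\C(V)/\C_0$ is good.

In $\C_0$, the assemblies where $r$ is not a descendant of $z$ span a subcomplex, which is again the cone of an isomorphism. The quotient is a direct sum over the chains $E$ of attachments leading from $r$ to $z$. The summand of $E$ is the subcomplex of $\C(E,\emptyset)$ where the component containing $z$ and $r$ is unattached. This component is full, so the preceding remark applies. \end{proof}

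\section{Obstructions and classification}

\subsection{Theories with several interactions}

Here $\T$ is any theory, with vertices of any valence. For a residue $r$ and a family of integers $\alpha=(\alpha_u)$, let $X_{r,\alpha}$ be the sum of the $\Gamma/|\Aut\Gamma|$ over the divergent graphs with residue $r$ and $\alpha_u$ vertices of each type $u$. Up to scalars, these are the coefficients of the Green functions, with one coupling constant for each vertex type. The Slavnov-Taylor ideal of QCD \cite{Suijlekom} is a graded Hopf ideal generated by polynomials in the $X_{r,\alpha}$.

Let $\kk\subseteq\g_\T$ be the orthogonal of the $X_{r,\alpha}$. It consists of the combinations of graphs whose coefficients sum to zero for each $(r,\alpha)$. The number of terms of $\gamma\circ\Gamma$, and their pair $(r,\alpha)$, only depend on the pairs of $\gamma$ and $\Gamma$. So $\kk$ is stable under $\circ$.

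For a vertex type $u$, let $\f_u$ be the set of elements of $\kk$ which only involve graphs with residue $u$ and vertices of types $u$, $\overline{u}$. It is stable under $\circ$.

\begin{lemma}\label{commute}
For all $u$, $\f_u\neq 0$. If $u'\notin\{u,\overline{u}\}$, then $[\f_u,\f_{u'}]=0$.
\end{lemma}

\begin{proof} Let $m$ be the valence of $u$. A proper colouring of the edges of the complete bipartite graph $K_{m,m}$ by the $m$ elements of $u$ makes it a graph of $\T$, with vertices of type $u$ on one side and $\overline{u}$ on the other. Removing a vertex of the second side gives a vertex graph $\gamma$ with residue $u$. Insert into $\gamma$ either one copy of $\gamma$, or $m-1$ self-energies with two vertices, of types $u$ and $\overline{u}$. The two results have the same pair $(r,\alpha)$, and only the second has multiple edges. Their difference is a nonzero element of $\f_u$. The second assertion holds because no insertion is possible in either direction. \end{proof}

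\begin{theo}\label{nogo}
Let $\T$ have at least two interactions, and let $p$ be a linear combination of vertex graphs.
\begin{enumerate}
\item If $p=L(1)$ for a cocycle $L$ on $\h_\T$, then $p=0$.
\item Let $I$ be a graded Hopf ideal generated by polynomials in the $X_{r,\alpha}$. If the class of $p$ is $L(1)$ for a cocycle $L$ on $\h_\T/I$, then $p$ is a linear combination of the $X_{r,\alpha}$.
\end{enumerate}
\end{theo}

\begin{proof} We treat both points together, with $I=0$ in the first one. The graded dual of $\h_\T/I$ is $\U(\g')$, where $\g'=\g_\T\cap I^\perp$ contains $\kk$. Let $w$ be a combination of vertex graphs with the same residue $u$; in the second point, assume that $w\in\kk$. It is enough to prove that $\langle w,L(1)\rangle=0$ for every homogeneous cocycle $L$.

The transpose of $L$ restricts to a map $\delta:\g'\longrightarrow\U(\g')$. By (\ref{cocycle}):
$$\delta([x,y])=x\,\delta(y)-y\,\delta(x),\qquad \langle w,L(1)\rangle=\varepsilon(\delta(w)).$$
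Choose $u'\notin\{u,\overline{u}\}$ and a nonzero $x_0\in\f_u$. For any nonzero $y\in\f_{u'}$, lemma \ref{commute} gives $x_0\,\delta(y)=y\,\delta(x_0)$. By the Poincar\'e-Birkhoff-Witt theorem, $\U(\g')$ is a free left module over $K[x_0,y]$. So $\delta(x_0)=x_0a$ and $\delta(y)=ya$ for some $a\in\U(\g')$. As $\U(\g')$ is a domain, $a$ does not depend on $y$. Replacing $\delta(x)$ by $\delta(x)-xa$ preserves the two displayed identities, so we can assume that $\delta$ vanishes on $\f_{u'}$. Then:
$$\delta(\operatorname{ad}(b)w)=b\,\delta(w)\quad\text{for all }b\in\U(\f_{u'}).$$

For $y_1,\ldots,y_n\in\f_{u'}$, let $\{y_1,\ldots,y_n\}$ be the operator on graphs of residue $u$ which inserts the $y_i$ at $n$ distinct vertices, in all possible ways. These graphs cannot be inserted into the $y_i$, so $\{y\}=\operatorname{ad}(y)$. Moreover:
$$\{y_0,y_1,\ldots,y_n\}=\{y_0\}\{y_1,\ldots,y_n\}-\sum_{i=1}^n\{y_1,\ldots,y_0\circ y_i,\ldots,y_n\}.$$
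By induction, $\{y_1,\ldots,y_n\}=\operatorname{ad}(b)$, where $b\in\U(\f_{u'})$ is $y_1\ldots y_n$ plus shorter products. Take the $y_i$ nonzero and $n$ greater than the number of vertices of each graph in $w$. Then $b\neq 0$ and $\operatorname{ad}(b)w=0$. So $b\,\delta(w)=0$, and $\delta(w)=0$. \end{proof}

{\bf Example.} In QCD, the insertion operator of the quark-gluon vertex at two loops sends $1$ to the weighted sum $p$ of the corresponding primitive graphs \cite{Kreimer2}. The crossed ladder occurs in $p$. The uncrossed ladder does not, although it has the same pair $(r,\alpha)$. So this operator does not extend to a cocycle on the quotient by the Slavnov-Taylor ideal. This does not contradict \cite{Kreimer2,Suijlekom}, as the identities established there only concern the arguments which occur in the Dyson-Schwinger system.

\subsection{The classification}

\begin{theo}\label{classification}
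Let $\T$ be a theory whose vertex types are self-conjugate, of valence $3$ or $4$. The following conditions are equivalent.
\begin{enumerate}
\item $\g_\T$ is a free Lie algebra.
\item $\h_\T$ is a shuffle algebra.
\item Every partially defined homogeneous cocycle extends to $\h_\T$.
\item $\T$ has a single vertex type, which is $A^3$, $A^2B$, $ABC$, $\overline{\psi}\psi A$, $A^4$ or $A^3B$.
\end{enumerate}
\end{theo}

\begin{proof} By proposition \ref{cofree} and theorem \ref{free}, only $1\Longrightarrow 4$ remains. Two independent elements of a free Lie algebra do not commute, so by lemma \ref{commute} there is a single vertex type $u$. The list contains all the self-conjugate cubic types, and all the self-conjugate quartic types with three equal half-edges.

So suppose that $u$ is quartic, without three equal half-edges. We can write $u=p\sqcup q$, where $p$ and $q$ are pairs with no type in common and $\{\overline{p},\overline{q}\}=\{p,q\}$. Indeed, if a type is repeated, take its two copies for $p$. Otherwise take a pair of distinct conjugate types if there is one, and any pair if not.

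For $k\geq 1$, let $c_k$ be the chain of $2k+1$ vertices joined by double edges, in which the two sides of each vertex are $p$ and $q$. It is unique up to isomorphism, and is a vertex graph. Every gluing respects the splitting $p\sqcup q$. So $c_k\circ c_l=\kappa(2l+1)c_{k+l}$, where $\kappa\geq 1$ is the number of gluings at a vertex, and:
$$[c_k,c_l]=2\kappa(l-k)c_{k+l}.$$
Hence $\g_\T$ contains the Fa\`a di Bruno Lie algebra. This algebra is not abelian and has linear growth, so is not free. By the Shirshov-Witt theorem, $\g_\T$ is not free. \end{proof}

{\bf Remarks.} \begin{enumerate}
\item By the Shirshov-Witt theorem, all graded Hopf quotients of these six Hopf algebras are cofree. This covers quenched QED, and QED modulo Furry's theorem or the Ward identities.
\item The real scalar theory $\varphi^4$ has a free Lie algebra, and the complex one $(\overline{\varphi}\varphi)^2$ has not.
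\item By lemma \ref{commute}, no theory with several interactions has a free Lie algebra. We do not decide the case of a single interaction with $u\neq\overline{u}$, or of valence at least $5$.
\end{enumerate}

\section{Applications}

\subsection{QED as a Hopf algebra of rooted trees}

Let $g_n$ be the number of divergent graphs of QED with $n$ loops. In particular, $g_1=3$. In QED, a cluster with two legs is always a self-energy, by conservation of the charge. A connected graph with ordered legs has no nontrivial automorphism, as the three half-edges at a vertex have different types.

\begin{lemma}\label{count}
For all $n\geq 2$, $\displaystyle g_n>\sum_{k=1}^{n-1}g_kg_{n-k}$.
\end{lemma}

\begin{proof} Let $v$, $s$, $\pi$ be the generating series, in a variable $t$ counting the loops, of the vertex graphs, the electron self-energies, and the photon self-energies with ordered legs. We start with two classical identities \cite{CLP}. An electron self-energy with $n$ loops has $2n$ vertices, $2n-1$ electron edges and $n$ photon edges. Adding a photon leg on an electron edge gives each vertex graph once, so $v_n=(2n-1)s_n$. The decomposition in the proof of lemma \ref{end} gives:
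$$s=\frac{t(1+v)}{(1-s)(1-\pi)},\qquad \pi=\frac{t(1+v)}{(1-s)^2},$$
so $\pi=s$. Forgetting the order of the legs, we get $2ns_n<g_n\leq(2n+1)s_n$.

Let $\Gamma$ be an electron self-energy with $n$ loops. Give weight $1$ to its proper self-energy subdivergences and weight $1/2$ to its vertex subdivergences. We claim that the total weight is at most $n-1$. Order the two legs of each self-energy subdivergence. A vertex subdivergence carries a leg of at most one self-energy subdivergence containing it: two of these would be nested, and the smaller would carry a leg of the larger. Put it in the second class if it carries such a second leg, and in the first class otherwise. By lemma \ref{overlap}, overlapping subdivergences are in different classes. So each class, together with the proper self-energy subdivergences, is a family without overlaps. Such a family has at most $n-1$ members, as one sees by contracting them successively. Averaging over the two classes proves the claim.

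Now sum over $\Gamma$. A pair formed by $\Gamma$ and a proper subdivergence is the same as an insertion of a graph with $k$ loops into an electron self-energy with $l=n-k$ loops. So:
\begin{align*}
(n-1)s_n&\geq\sum_{k+l=n}s_l\big(l\,v_k+(2l-1)s_k+l\,\pi_k\big)\\
&=\sum_{k+l=n}s_ks_l(2kl+2l-1)=\sum_{k+l=n}s_ks_l(2kl+n-1).
\end{align*}
As $4kl\geq n-1$, we have $(2k+1)(2l+1)\leq\frac{2n}{n-1}(2kl+n-1)$. Hence $\sum g_kg_l\leq 2ns_n<g_n$. \end{proof}

Let $J=\{(1,k)\mid k\geq 1\}\cup\{2,3\}$, where $(1,k)$ has degree $k$ and $2$, $3$ have degree $1$. In the completion of $\h_{QED}$, let $x_1,x_2,x_3$ be the Green functions of the introduction, photon self-energies being counted with ordered legs. Put $X_1=1+x_1$, $X_2=1-x_2$, $X_3=1-x_3$.

By lemma \ref{overlap}, the maximal proper subdivergences of a vertex graph are disjoint. Contracting them gives a primitive graph, the \emph{skeleton}, which does not change when a proper subdivergence is contracted. Let $y_{(1,k)}$ be the sum of the vertex graphs whose skeleton has $k$ loops, and put $y_2=x_2$, $y_3=x_3$. These are the sums of graphs for which the terms $B_j(\ldots)$ of (\ref{QED}) stand.

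\begin{theo}\label{trees}
There exist a graded set $D\supseteq J$ and an isomorphism of graded Hopf algebras $\Phi:\h_{CK}^D\longrightarrow\h_{QED}$, which sends the solution of (\ref{QED}) in rooted trees to $(x_1,x_2,x_3)$, and the term of index $j$ of this system to $y_j$, for all $j\in J$.
\end{theo}

\begin{proof} Let $g=\sum g_nt^n$ and let $H=\prod(1-t^n)^{-g_n}$ be the Hilbert series of $\h_{QED}$. By theorem \ref{free}, $1/H=1-\sum p_nt^n$, where $p_n\leq g_n$ is the number of generators of degree $n$ of $\g_{QED}$. Put $g/H=\sum d_nt^n$. Then $d_1=3$, and $d_n\geq 1$ for all $n$ by lemma \ref{count}. So there is a graded set $D\supseteq J$ with $d_n$ elements of degree $n$. The series $\tau$ counting the trees decorated by $D$ is the unique solution of:
$$\tau=\Big(\sum d_nt^n\Big)\prod(1-t^n)^{-\tau_n}.$$
So $\tau=g$, and $\h_{CK}^D$ has Hilbert series $H$. It is cofree by \cite{Foissy1,Chapoton}.

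A graph with a set of disjoint proper subdivergences is the same as a contracted graph, with a vertex graph or nothing at each vertex and a chain of self-energies on each edge. Counting vertices and edges gives the usual formula \cite{Suijlekom,Yeats}, which we can split according to the skeleton:
\begin{equation}\label{green}
\Delta(y_j)=y_j\otimes 1+\sum_{n\geq 1}X_iQ^n\otimes y_j(n),
\end{equation}
where $i$ is the number of the equation containing $j$.

The same formula holds for the terms $y'_j=B_j(X'_iQ'^{\deg j})$ of the system in trees, where primes denote the series built from its solution. Indeed, suppose that it holds up to degree $d$. Then $\Delta(G)=\sum_{n\geq 0}GQ'^n\otimes G(n)$ up to degree $d$ for $G=X'_1,X'_2,X'_3$. This identity is preserved by products and inverses, so holds for $G=X'_iQ'^{\deg j}$. Now (\ref{cocycle}) gives the formula up to degree $d+1$.

The components $y_j(n)$ and $y'_j(n)$ are nonzero exactly when $n\geq\deg j$. For trees, this follows from the positivity of the coefficients. For graphs, insert self-energies into a primitive graph of the required residue and degree. There is a primitive vertex graph with $k$ loops: an electron line which emits $k$ photons before the photon leg, and absorbs them after it in the same order.

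On each side, the nonzero components are combinations of disjoint sets of generators, so are algebraically independent. By (\ref{green}), they generate Hopf subalgebras, and $y'_j(n)\mapsto y_j(n)$ is an isomorphism between them. Lemma \ref{extension} extends it to $\Phi$. \end{proof}

{\bf Remark.} The operators $\Phi\circ B_d\circ\Phi^{-1}$ are homogeneous cocycles on the whole of $\h_{QED}$, and with them (\ref{QED}) holds as it is written. A Dyson-Schwinger system built on these operators generates a Hopf subalgebra of $\h_{QED}$ if, and only if, the same system does so in trees. So the necessary conditions of \cite{Foissy2} pass to graphs, as well as the sufficient ones. The isomorphism $\Phi$ is not canonical.

\subsection{The cosmic Galois group}

Let $K=\mathbb{C}$, and consider $\varphi^3$ in dimension $6$ or $\varphi^4$ in dimension $4$. In dimensional regularization, the minimal counterterms are determined by an infinitesimal character $\beta=\sum\beta_n$, with $\beta_n\in\g_\T$ of degree $n$. On a primitive graph with $n$ loops, $\beta_n$ is a nonzero multiple of the residue of the simple pole of the Feynman integral. Connes and Marcolli \cite{CM} consider the pro-unipotent group $U$ whose graded Lie algebra is free, with one generator $e_{-n}$ in each degree $n\geq 1$. They represent it in the group $G$ of characters of $\h_\T$ by $e_{-n}\mapsto\beta_n$. Their cosmic Galois group is $U\rtimes\mathbb{G}_m$, which maps to $G\rtimes\mathbb{G}_m$.

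\begin{cor}\label{cosmic}
In both theories, the $\beta_n$ are part of a free generating family of $\g_\T$. So the representation of the cosmic Galois group is faithful.
\end{cor}

\begin{proof} At each loop order $n$, there is a primitive graph with a nonzero pole. For $\varphi^3$, remove a vertex from the M\"obius ladder with $2n+2$ vertices. For $\varphi^4$, take the one-loop graph if $n=1$ and the zigzag graph if $n\geq 3$. These graphs are logarithmically divergent without subdivergences, so the residue is, up to normalization, a convergent integral of a positive function. For $\varphi^4$ and $n=2$, take the sunset, which is primitive in $\h_\T$ and gives the nonzero two-loop anomalous dimension of the field.

Primitive elements vanish on $[\g_\T,\g_\T]$. So the $\beta_n$, which have different degrees, are independent modulo $[\g_\T,\g_\T]$. As $\g_\T$ is free, they extend to a free generating family. \end{proof}

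\end{document}
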